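\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HF}{\widehat{HF}}

\begin{document}

\title[Chirally cosmetic surgeries of positive knots]{A short proof that non-torus positive 2-bridge knots have no chirally cosmetic surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ito's theorem that the $(2,k)$-torus knots are the only positive 2-bridge knots with chirally cosmetic surgeries. The proof compares two bounds on the surgery slope, and it works for all special alternating knots.
\end{abstract}

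\maketitle

\section{Introduction}

For a non-trivial knot $K$ in $S^3$ and a slope $r\in\Q\cup\{\infty\}$, let $S^3_K(r)$ be the oriented 3-manifold given by $r$-surgery on $K$. A non-zero rational slope is written as $p/q$ in lowest terms, with $p>0$. The symbol $\cong$ stands for an orientation-preserving homeomorphism, and a minus sign reverses the orientation of a manifold. The surgeries along two slopes $r\neq r'$ are \emph{chirally cosmetic} when $S^3_K(r)\cong -S^3_K(r')$.

Amphicheiral knots and $(2,k)$-torus knots have such surgeries (see \cite{iis1}), and it was conjectured that no other knot does \cite[Conjecture 1]{ito}. Ren has recently found counterexamples \cite{ren}, but the conjecture is true for many classes of knots. Among them are alternating knots of genus one \cite{iis1}, alternating odd pretzel knots \cite{va}, and special alternating knots with sufficiently many twist regions \cite{it-special}. Here a non-trivial knot is \emph{positive} if all the crossings of one of its diagrams are positive, and \emph{special alternating} if it is alternating and either it or its mirror image is positive.

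Positive 2-bridge knots with at most 31 crossings were checked by computer in \cite{hltz}, and Ito then settled the whole family.

\begin{theorem}[Ito {\cite[Theorem 1.1]{ito}}]
\label{theorem:main}
If a positive 2-bridge knot has chirally cosmetic surgeries, then it is a $(2,k)$-torus knot.
\end{theorem}

In this note we give a simpler proof. As in \cite{ito}, results of Ozsv\'ath and Szab\'o reduce the problem to slopes of opposite signs. We exclude these for every positive knot.

\begin{theorem}
\label{theorem:positive}
Let $K$ be a positive knot, and let $r>0>r'$ be rational numbers. Then $S^3_K(r)\not\cong -S^3_K(r')$.
\end{theorem}

Since the 2-bridge structure plays no role, we get more than Theorem \ref{theorem:main}.

\begin{corollary}
\label{cor:special}
If a special alternating knot has chirally cosmetic surgeries, then it is a $(2,k)$-torus knot.
\end{corollary}

The proof in \cite{ito} combines the LMO, Casson-Walker and Casson-Gordon invariants with Heegaard Floer homology to obtain numerical conditions on $K$. It then refutes these conditions by an estimate for signatures of torus links, an induction on Conway's normal form, and separate calculations for several remaining families.

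Our argument needs no formula for any invariant of 2-bridge knots, and it leaves no families to check. Suppose that $S^3_K(r)\cong -S^3_K(r')$ with $r>0>r'$, and let $g$ be the genus of $K$. Heegaard Floer homology gives $r<2g-1$. On the other hand, positivity of $K$ makes $-S^3_K(r')$ the boundary of a negative definite 4-manifold, and $S^3_K(r)$ can be such a boundary only if $r>2g$.

Both halves come from earlier work. The upper bound, in the form $r\leq 2g-1$, is due to Varvarezos \cite[Theorem 1.4]{va}. It is the first step towards the Heegaard Floer equality used in \cite{ito}. The question of which surgeries on a knot bound negative definite 4-manifolds was studied by Owens and Strle \cite{ows}, and our two handle constructions follow theirs. The use of crossing changes to build definite manifolds from positive knots goes back at least to Cochran and Gompf \cite{cg}, and Greene \cite{gr} proved a related lower bound on the slope for L-space knots. What seems to be new is the observation that the two halves contradict each other. We include proofs of both.

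Section \ref{section:constraint} contains the upper bound and Section \ref{section:definite} the lower bound. They are put together in Section \ref{section:proof}.

\section{Heegaard Floer constraints on the slopes}
\label{section:constraint}

We write $g(K)$ for the genus of $K$ and $\tau(K)$ for the concordance invariant of \cite{os-tau}. An \emph{L-space} is a rational homology sphere whose Heegaard Floer group $\HF$ is $\Z$ in every $\mathrm{Spin}^c$ structure. We begin with three known facts, all of which are also used in \cite{ito}.

\begin{theorem}
\label{theorem:known}
Let $K$ be a non-trivial knot in $S^3$.
\begin{itemize}
\item[(i)] If $K$ is positive, then $\tau(K)=g(K)$ \cite{li,ru}.
\item[(ii)] If $S^3_K(r)\cong\pm S^3_K(r')$ for distinct $r,r'\in\Q$, then $r$ and $r'$ have opposite signs or $S^3_K(r)$ is an L-space \cite[Theorem 1.6]{os-rational}.
\item[(iii)] If $K$ is alternating and $S^3_K(r)$ is an L-space for some $r\in\Q$, then $K$ is a $(2,k)$-torus knot \cite[Theorem 1.5]{os-lens}.
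\end{itemize}
\end{theorem}

In (iii) it does not matter whether $r$ is required to be an integer, since a knot with a rational L-space surgery also has an integral one \cite[Section 9]{os-rational}.

Next we recall the rational surgery formula, with coefficients in $\Q$. Let $C=CFK^\infty(K)$ be the knot Floer complex. For $s\in\Z$ put $A_s=H_*(C\{\max(i,j-s)=0\})$. The projections to $C\{i=0\}$ and $C\{j=s\}$ induce linear maps
\[ v_s,\,h_s\colon A_s\longrightarrow \HF(S^3)=\Q \]
with the following standard properties.
\begin{itemize}
\item[(a)] The maps $v_s$ and $h_{-s}$ are isomorphisms for $s\geq g(K)$.
\item[(b)] The maps $v_s$ and $h_{-s}$ are zero for $s<\tau(K)$.
\end{itemize}
For $v_s$, property (a) holds because knot Floer homology vanishes in Alexander gradings above $g(K)$. Property (b) follows from the definition of $\tau$, because $v_s$ factors through $H_*(C\{i=0,\,j\leq s\})$. The statements for $h_{-s}$ follow from the symmetry of $C$.

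\begin{theorem}[The $\HF$ version of {\cite[Theorem 1.1]{os-rational}}]
\label{theorem:cone}
Let $p/q$ be a non-zero rational slope and let $m\in\Z$. For $t\in\Z$, put $s(t)=\lfloor (m+pt)/q\rfloor$ and let $B_t$ be a copy of $\Q$. Let
\[ D\colon\bigoplus_{t\in\Z}A_{s(t)}\longrightarrow\bigoplus_{t\in\Z}B_t \]
be the map whose restriction to the $t$-th summand is the sum of $v_{s(t)}\colon A_{s(t)}\to B_t$ and $h_{s(t)}\colon A_{s(t)}\to B_{t+1}$. Then, under an identification of $\mathrm{Spin}^c(S^3_K(p/q))$ with $\Z/p\Z$, the group $\HF(S^3_K(p/q),[m])$ is isomorphic to $\ker D\oplus\operatorname{coker}D$.
\end{theorem}

We can now prove the upper bound. The idea of comparing the largest $\mathrm{Spin}^c$ summands is that of \cite{va}, where it is carried out with immersed curves.

\begin{proposition}[cf. {\cite[Theorem 1.4]{va}}]
\label{prop:upper}
Assume that $\tau(K)=g(K)=g>0$. If $S^3_K(r)\cong -S^3_K(r')$ for rational numbers $r>0>r'$, then $r<2g-1$.
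\end{proposition}

\begin{proof}
For a rational homology sphere $Y$, let $\rho(Y)$ be the maximum of $\dim\HF(Y,\mathfrak{s})$ over all $\mathrm{Spin}^c$ structures $\mathfrak{s}$. Reversing the orientation dualizes each of these groups, so $\rho(-Y)=\rho(Y)$. Put $M=\max_{|s|<g}\dim A_s$. It is enough to show that
\begin{align}
\rho(S^3_K(p/q))&\leq M+1 \quad\text{if } p/q\geq 2g-1, \label{eqn:large}\\
\rho(S^3_K(p/q))&\geq M+2 \quad\text{if } p/q<0. \label{eqn:negative}
\end{align}

Let $p/q\geq 2g-1$, fix $m$, and let $u$ be the least integer with $s(u)\geq 1-g$. For $t<u$ we have $s(t)\leq -g$, so by (a) and (b) the map $D$ sends the $t$-th summand isomorphically onto $B_{t+1}$. For $t>u$ we have $s(t)\geq s(u)+2g-1\geq g$, so $D$ sends the $t$-th summand isomorphically onto $B_t$. Thus the sum of the summands with $t\neq u$ is mapped isomorphically onto $\bigoplus_t B_t$. Hence $D$ is onto and $\dim\ker D=\dim A_{s(u)}$. This dimension is at most $M$ if $|s(u)|<g$, and is $1$ otherwise. This proves \eqref{eqn:large}.

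Let $p/q<0$. Choose $s$ with $|s|<g$ and $\dim A_s=M$, and take $m=sq$. Then $s(-1)\geq s(0)=s\geq s(1)$, so by (b) the four maps $h_{s(-1)}$, $v_{s(0)}$, $h_{s(0)}$, $v_{s(1)}$ vanish. These are all the components of $D$ with target $B_0$ or $B_1$, and they include both components defined on the $0$-th summand. Hence $\dim\operatorname{coker}D\geq 2$ and $\dim\ker D\geq M$, which proves \eqref{eqn:negative}.
\end{proof}

\section{Positive knots and negative definite 4-manifolds}
\label{section:definite}

All 4-manifolds are smooth, compact, connected and oriented. We call a 4-manifold $X$ \emph{negative definite} if $b_1(X)=0$ and its intersection form on $H_2(X;\Q)$ is negative definite. When two 4-manifolds are glued along a rational homology sphere, their first Betti numbers add and their rational intersection forms are summed orthogonally. Such a gluing therefore preserves negative definiteness.

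\subsection{Negative surgeries on positive knots}

\begin{lemma}
\label{lemma:filling}
If $K$ is positive and $r'<0$ is rational, then $-S^3_K(r')$ is the boundary of a negative definite 4-manifold.
\end{lemma}

\begin{proof}
Let $J$ be the mirror image of $K$, so that $-S^3_K(r')\cong S^3_J(-r')$. The knot $J$ has a diagram with only negative crossings, and any diagram can be unknotted by crossing changes. So $J$ is obtained from a diagram of the unknot $U$ by changing some positive crossings to negative ones.

Encircle these crossings by small unknots $c_1,\ldots,c_\ell$, which bound disjoint disks, each met by $U$ twice in opposite directions. A $(-1)$-surgery on $c_j$ puts a right-handed full twist in the two strands. As they are oppositely oriented, this turns the positive crossing into a negative one. Hence $(-1)$-surgery on all the $c_j$ transforms $U$ into $J$. It does not change slopes on the knot, because $\mathrm{lk}(c_j,U)=0$.

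Let $L$ be the lens space $S^3_U(-r')$. Attaching $(-1)$-framed 2-handles to $L\times[0,1]$ along $c_1,\ldots,c_\ell$ gives a cobordism $V$ from $L$ to $S^3_J(-r')$. The $c_j$ are null-homologous in the exterior of $U$, so their framings and linking numbers in $L$ are the same as in $S^3$. Thus $b_1(V)=0$ and the intersection form of $V$ is $-I_\ell$. Every oriented lens space bounds a negative definite linear plumbing (the 4-ball, in the case of $S^3$). Gluing such a plumbing to $V$ along $L$ gives the required manifold.
\end{proof}

\subsection{A lower bound for positive slopes}

We use the genus bound of Ozsv\'ath and Szab\'o.

\begin{theorem}[{\cite[Theorem 1.1]{os-tau}}]
\label{theorem:tau}
Let $Z$ be a negative definite 4-manifold with $\partial Z=S^3$, and let $\Sigma\subset Z$ be a smoothly embedded oriented surface with boundary a knot $K\subset S^3$. Then
\[ 2\tau(K)+\bigl|[\Sigma]\bigr|+[\Sigma]\cdot[\Sigma]\leq 2g(\Sigma). \]
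Here $\bigl|[\Sigma]\bigr|$ is the sum of the absolute values of the coordinates of $[\Sigma]$ in a basis of $H_2(Z;\Z)/\mathrm{Tors}$ in which the intersection form is $-I$.
\end{theorem}

Such a basis exists by Donaldson's theorem. All we need to know about $\bigl|[\Sigma]\bigr|$ is that it is at least $1$ when $[\Sigma]\cdot[\Sigma]\neq0$.

\begin{lemma}
\label{lemma:lower}
Let $K$ be any knot and let $r>0$ be rational. If $S^3_K(r)$ is the boundary of a negative definite 4-manifold $X$, then $r>2\tau(K)$.
\end{lemma}

\begin{proof}
Expand $r$ as a continued fraction
\[ r=a_1-\cfrac{1}{a_2-\cfrac{1}{\ddots-\cfrac{1}{a_n}}} \]
with integers $a_1=\lceil r\rceil\geq1$ and $a_2,\ldots,a_n\geq2$. Consider the framed link made of $K$, with framing $a_1$, and a chain of unknots with framings $a_2,\ldots,a_n$, each a meridian of the preceding component. Attaching 2-handles to $S^3\times[0,1]$ along this link gives the usual cobordism $W$ with $\partial W=(-S^3)\sqcup S^3_K(r)$ (see \cite[Section 5.3]{gs}). It has $b_1(W)=0$, and its intersection form is positive definite because
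\[ \sum_{j=1}^{n}a_jx_j^2+2\sum_{j=1}^{n-1}x_jx_{j+1}\ \geq\ \sum_{j=1}^{n-1}(x_j+x_{j+1})^2+x_n^2 . \]

Since $\partial(-W)=S^3\sqcup(-S^3_K(r))$, the union $Z=X\cup(-W)$ is a negative definite 4-manifold whose boundary is $S^3$ with its original orientation. The core of the first 2-handle, extended by $K\times[0,1]$, is a disk $\Sigma\subset Z$ with boundary $K$. Its self-intersection number is $a_1$ in $W$, and so it is $-a_1$ in $Z$. Theorem \ref{theorem:tau} gives $2\tau(K)+1-a_1\leq0$. Therefore $r>a_1-1\geq2\tau(K)$.
\end{proof}

\section{Excluding chirally cosmetic surgeries}
\label{section:proof}

\begin{proof}[Proof of Theorem \ref{theorem:positive}]
Suppose that $S^3_K(r)\cong-S^3_K(r')$. By Theorem \ref{theorem:known} (i) we have $\tau(K)=g(K)>0$, so Proposition \ref{prop:upper} gives $r<2g(K)-1$. By Lemma \ref{lemma:filling}, $S^3_K(r)$ bounds a negative definite 4-manifold, so Lemma \ref{lemma:lower} gives $r>2g(K)$. This is a contradiction.
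\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:special} and Theorem \ref{theorem:main}]
Let $K$ be a special alternating knot with $S^3_K(r)\cong-S^3_K(r')$ and $r\neq r'$. Taking the mirror image and negating both slopes if necessary, we may assume that $K$ is positive. We may also assume that $r\neq\infty$.

If $r'=\infty$, then $S^3_K(r)\cong S^3$ is an L-space. If $r'\neq\infty$, then $r$ and $r'$ do not have opposite signs by Theorem \ref{theorem:positive}, so $S^3_K(r)$ is an L-space by Theorem \ref{theorem:known} (ii). In both cases $K$ is a $(2,k)$-torus knot by Theorem \ref{theorem:known} (iii). This proves Corollary \ref{cor:special}. Theorem \ref{theorem:main} follows, because every 2-bridge knot is alternating.
\end{proof}

\begin{remark}
Positivity was used in only two ways. Theorem \ref{theorem:positive} holds, with the same proof, for any non-trivial knot that satisfies $\tau(K)=g(K)$ and has a diagram that can be unknotted by changing only positive crossings.
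\end{remark}

\end{document}
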